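\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\C{{\mathbb C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title[Bounded measured laminations]{Bounded measured laminations beyond bounded pants decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an infinite hyperbolic surface whose covering group is of the first kind. When the cuff lengths of a pants decomposition lie between two positive constants, \v Sari\'c identified the bounded measured laminations carried by a pants train track with the bounded edge weight systems. We drop the assumption on the cuffs.

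Rescaled Dehn--Thurston coordinates give a homeomorphism from the whole space $ML_b(X)$, with the uniform weak* topology, onto $l^\infty$ if and only if the cuff lengths are bounded above. Intersection numbers with simple closed geodesics, suitably normalized, give the Thurston norm and the uniform weak* topology if and only if the injectivity radius is bounded above. In that case the weight systems of bounded laminations form a convex cone for every pants decomposition. In general they need not be closed under addition, so no norm on the weights can describe them. We also give a non-convex description which holds for every $X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\H/\Gamma$ be a Riemann surface with infinitely generated fundamental group, equipped with its hyperbolic metric. We assume throughout that $\Gamma$ is of the first kind. Then $X$ has a locally finite geodesic pants decomposition (see \cite{AR}, \cite{BaS}). We denote its cuffs by $\alpha_k$ and their lengths by $\ell_k$. The decomposition is {\it upper bounded} if $\sup\ell_k<\infty$, and {\it bounded} if in addition $\inf\ell_k>0$.

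From such a decomposition \v Sari\'c \cite{Sa} constructed a family of {\it pants train tracks}. Every measured lamination is weakly carried by one of them. The laminations weakly carried by a given track $\Theta$ correspond bijectively to the non-negative edge weight systems $f$ on $\Theta$, and we write $\mu_f$ for the lamination with weights $f$.

Teichm\"uller theory singles out the space $ML_b(X)$ of laminations with finite Thurston norm $\|\mu\|_{Th}$, with the uniform weak* topology. Earthquakes identify it with the Teichm\"uller space $T(X)$ (see \cite{MS}), and its projectivization is the Thurston boundary of $T(X)$ (see \cite{BS}). For a {\it bounded} pants decomposition, \v Sari\'c \cite[Theorem 1.4]{Sa} proved that $\mu_f$ is bounded if and only if $\|f\|_\infty<\infty$, and that the uniform weak* topology corresponds to the topology of $\|\cdot\|_\infty$. We ask what remains of this theorem for other pants decompositions.

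Let $m_k=i(\mu,\alpha_k)$, and let $t_k$ be the signed weight of the cuff edge $\alpha_k$ (see Section 2). These Dehn--Thurston coordinates form a point of $V=\R^2/\pm1$, which we give the quotient metric. Define
$$
\Phi(\mu)=\big((m_k/\ell_k,\ t_k)\big)_k\in V^{\N},
$$
and let $l^\infty(V)$ be the space of bounded sequences with the supremum metric. We prove (see Section 5)

\begin{theorem}\label{thm:upper}
We have $\Phi(ML_b(X))=l^\infty(V)$ if and only if the pants decomposition is upper bounded. In this case $\|\mu\|_{Th}$ is comparable to $\sup_k(m_k/\ell_k+|t_k|)$, and
$$
\Phi:ML_b(X)\to l^\infty(V)
$$
is a homeomorphism for the uniform weak* topology.
\end{theorem}

In particular, \v Sari\'c's theorem holds on each pants train track of an upper bounded decomposition, with the norm $\sup_k(|m_k(f)|/\ell_k+|f(\alpha_k)|)$. This norm is equivalent to $\|f\|_\infty$ when the decomposition is bounded. Even then Theorem \ref{thm:upper} says more, because it describes the topology of all of $ML_b(X)$, while a single track need not carry an open set. The map $z\mapsto z^2/|z|$ is bi-Lipschitz from $V$ onto $\C$. So $\Phi$ is a global chart from $ML_b(X)$ onto the Banach space $l^\infty(\C)$.

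An upper bounded decomposition forces an upper bound on the injectivity radius, but the converse fails (see \cite{BPV}). To treat long cuffs we use all simple closed geodesics $\gamma$. Let $w(\gamma)$ be the length of the part of $\gamma$ outside the {\it necks} of $X$. A neck is what remains of the collar of a short geodesic after removing the unit neighborhoods of its core and of its boundary. Define
$$
N(\mu)=\sup_\gamma\frac{i(\mu,\gamma)}{w(\gamma)},\qquad
d_w(\mu,\nu)=\sup_\gamma\frac{|i(\mu,\gamma)-i(\nu,\gamma)|}{w(\gamma)}.
$$
We prove (see Section 6)

\begin{theorem}\label{thm:inj}
The following are equivalent.
\begin{enumerate}
\item The injectivity radius of $X$ is bounded above.
\item There is $C$ such that $N(\mu)/C\le\|\mu\|_{Th}\le CN(\mu)$ for all measured laminations $\mu$, bounded or not.
\item The metric $d_w$ induces the uniform weak* topology on $ML_b(X)$.
\end{enumerate}
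If they hold, then for every pants decomposition and every pants train track the weight systems of bounded laminations form a convex cone. It is the set on which the convex homogeneous function $f\mapsto N(\mu_f)$ is finite.
\end{theorem}

One would hope to remove all hypotheses by finding the right norm on the edge weights. This is impossible (see Section 7).

\begin{theorem}\label{thm:example}
There are a flute surface $X$ with $\Gamma$ of the first kind, a pants train track $\Theta$ on $X$ and weight systems $f,g$ on $\Theta$ such that $\mu_f$ and $\mu_g$ are bounded and $\mu_{f+g}$ is not. Hence no norm, and no other subadditive function of the weights, is finite exactly on the bounded laminations.
\end{theorem}

A description valid on all surfaces must therefore be non-convex, and we give one. For $a\in\Gamma$ let $i(\mu,a)$ be the intersection number of $\mu$ with the corresponding closed curve. It is a function of finitely many edge weights. For hyperbolic $a,b\in\Gamma$ define
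$$
\Delta_\mu(a,b)=\tfrac12\max\{0,\ i(\mu,ab)-i(\mu,a)-i(\mu,b)\}.
$$
Call $(a',a,b,b')$ {\it $\eps$-nested} if their axes $A',A,B,B'$ satisfy the following: $A$ separates $A'$ from $B$, $B$ separates $A$ from $B'$, consecutive axes are at distance at least $\eps$, and $d(A',B')\le1/\eps$. We prove (see Section 8)

\begin{theorem}\label{thm:general}
For every $X$, the norm $\|\mu\|_{Th}$ is comparable, with universal constants, to the supremum of $\Delta_\mu(a,b)$ over all pairs whose axes are at distance at most $1$. A sequence $\mu_n$ converges to $\mu$ in $ML_b(X)$ if and only if for each $\eps>0$ there is $n_0$ such that
$$
\Delta_{\mu_n}(a,b)\le\Delta_\mu(a',b')+\eps\quad\text{and}\quad\Delta_\mu(a,b)\le\Delta_{\mu_n}(a',b')+\eps
$$
for all $n\ge n_0$ and all $\eps$-nested $(a',a,b,b')$.
\end{theorem}

Theorem \ref{thm:general} is the most elementary of the four results. We do not determine which individual tracks on surfaces with unbounded injectivity radius have a convex cone of bounded laminations.

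Theorem \ref{thm:upper} is an analogue for laminations of the Fenchel--Nielsen description of $T(X)$ for upper bounded decompositions in \cite{ALPSS}. The function $N$ modifies \v Sari\'c's length spectrum norm $\sup_\gamma i(\mu,\gamma)/\ell(\gamma)$. He introduced it in \cite{Sa2}, where winding around short cuffs is also estimated. By \cite{Sa3}, that norm controls the Thurston norm for bounded decompositions, while short cuffs make the length spectrum boundary strictly larger than the Thurston boundary. Edge weights have since been used to study integrable quadratic differentials (see \cite{Sa4}, \cite{Sa5}, \cite{BDS}), but to our knowledge the hypothesis of \cite[Theorem 1.4]{Sa} has not been relaxed. The idea of testing uniform weak* convergence on limits under sequences of isometries is taken from \cite{MS} and \cite[Section 9]{Sa}.

\section{Measured laminations and their Dehn--Thurston coordinates}

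We identify a measured lamination $\mu$ on $X$ with its lift. This is a $\Gamma$-invariant Radon measure on the space $G(\H)$ of unoriented geodesics, whose support consists of pairwise disjoint geodesics called {\it leaves}. We only consider laminations with no leaf ending at a cusp, and denote their set by $ML(X)$. It is standard that a leaf asymptotic to a lift of a closed geodesic is equal to that lift. Define
$$
M_\mu(z)=\mu\{g:\ d(z,g)<1\},\qquad \|\mu\|_{Th}=\sup_zM_\mu(z).
$$
The condition on cusps is automatic when $\|\mu\|_{Th}<\infty$. Indeed, all leaves near a leaf that ends at a parabolic point end there too, and their translates would make $M_\mu$ unbounded.

The {\it uniform weak* topology} on $ML_b(X)$ is given by the seminorms
$$
\|\mu-\nu\|_\xi=\sup_\varphi\Big|\int\xi\circ\varphi\,d(\mu-\nu)\Big|,
$$
where $\xi$ is continuous with compact support and $\varphi$ runs over the orientation preserving isometries of $\H$. It is metrizable (see \cite{BS}), and convergent sequences have bounded Thurston norms.

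Let $o=\sqrt{-1}\in\H$. Suppose that $\mu_n$ and $\mu$ have uniformly bounded norms, and let $\varphi_n$ be isometries. Along a subsequence, $(\varphi_n)_*\mu_n$ and $(\varphi_n)_*\mu$ converge weak* to bounded laminations $\mu_\infty$ and $\nu_\infty$ of $\H$. We call $(\mu_\infty,\nu_\infty)$ a {\it limit pair based at} $z_n=\varphi_n^{-1}(o)$. By the definitions,
\begin{equation}\label{eq:pairs}
\mu_n\to\mu\text{ in }ML_b(X)\iff\mu_\infty=\nu_\infty\text{ for every limit pair.}
\end{equation}

We recall the collar lemma (see \cite[Chapter 4]{Bu}). A simple closed geodesic $\alpha$ of length $\ell$ has an embedded collar $\{r<W\}$, where $r$ is the distance to $\alpha$ and $W=W(\alpha)$ satisfies $\sinh W\sinh(\ell/2)=1$. A leaf that enters the collar either is $\alpha$ or crosses $\alpha$. No leaf enters the cusp neighborhoods with boundary length $2$. We call $\alpha$ {\it short} if $W>2$. The collars of short geodesics and the cusp neighborhoods are pairwise disjoint. For short $\alpha$ we put $\mathcal C(\alpha)=\{r\le W-1\}$, and the {\it neck} of $\alpha$ is $\{1<r<W-1\}$.

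There is a universal $\delta_0>0$ with the following property. If $\inj(z)<\delta_0$, then either $z$ lies at depth more than $1$ in a cusp neighborhood, where $M_\mu=0$, or $z$ is an interior point of $\mathcal C(\alpha)$ for a short $\alpha$ with $\ell(\alpha)\le2\inj(z)$.

A pants train track consists of the cuff edges $\alpha_k$, each with one base point, and of the connector edges of a standard track in each pair of pants (see \cite[Section 4]{Sa}). We position the connector edges by the seams, as in \cite[proof of Lemma 7.3]{Sa}. Namely, we fix standard tracks on model pairs of pants, with base points at feet of seams. We carry them into $X$ by homeomorphisms that take seams to seams. Then we slide one of the two base points on each cuff by less than a full turn so that they agree. Some such normalization is needed, since otherwise the connector edges could wind around the cuffs arbitrarily often.

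For $\mu=\mu_f$, the number $m_k=i(\mu,\alpha_k)$ is the total connector weight on either side of the base point of $\alpha_k$. We put $t_k=\pm f(\alpha_k)$, with the sign given by the direction of tangency. We use the following facts. They are the classical Dehn--Thurston theory (see \cite[Expos\'e 6 and Appendix C]{FLP}, \cite{PH}) applied to finite unions of pairs of pants, together with \cite[Sections 4 and 5]{Sa}; see also \cite{Sa4}. They hold for surfaces of finite area as well.

\begin{itemize}
\item[(D1)] The pairs $(m_k,t_k)\in V$ do not depend on the track that carries $\mu$, and they define a homogeneous bijection $ML(X)\to V^\N$. On each track, every connector weight is a fixed linear combination of the $m_k$ of its pair of pants. If one pair is $(2,0)$ and all others vanish, then $\mu$ is a multicurve with integer weights.
\item[(D2)] Let $S$ be glued from finitely many of the pairs of pants along some of their cuffs, and let $\gamma$ be a closed curve in $S$. Then $i(\mu,\gamma)$ is a continuous homogeneous function of the coordinates of the cuffs of $S$. The function depends only on the topological type of $S$ together with its model tracks and $\gamma$.
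\item[(D3)] Let $S_k$ be the four-holed sphere or one-holed torus around $\alpha_k$. It contains two simple closed curves $\beta_k,\beta_k'$, fixed in the model, such that $(m_k,t_k)$ is a function of the intersection numbers of $\mu$ with $\alpha_k,\beta_k,\beta_k'$ and the boundary cuffs of $S_k$. This function is continuous on a closed cone, and only finitely many functions occur.
\end{itemize}

By (D1) and (D3), a lamination is determined by its intersection numbers with simple closed geodesics. Below, $C$ denotes a positive constant that may change from line to line. It is universal in Section 3 and may depend on $X$ elsewhere.

\section{Measured laminations in collars}

Let $\alpha$ be a simple closed geodesic of length $\ell$. Normalize a lift $\tilde\alpha$ to be the imaginary axis, with covering transformation $z\mapsto e^\ell z$. A geodesic crossing $\tilde\alpha$ has endpoints $-e^{c-D/2}$ and $e^{c+D/2}$, and we denote it by $g(c,D)$. Let $F$ be the set of leaves $g(c,D)$ with $0\le c<\ell$, so that $m=i(\mu,\alpha)=\mu(F)$. Define $\zeta_\alpha(\mu)=(u,\tau)\in V$ by
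$$
u=\frac m\ell,\qquad \tau=\frac1\ell\int_FD\,d\mu\ \text{ if }m>0,\qquad\tau=\mu(\{\tilde\alpha\})\ \text{ if }m=0.
$$
Two geodesics $g(c,D)$ and $g(c',D')$ cross if and only if $|c-c'|<|D-D'|/2$. Any two leaves can be translated so that $|c-c'|\le\ell/2$. Hence their values of $D$ differ by at most $\ell$, and every leaf crossing $\tilde\alpha$ satisfies
\begin{equation}\label{eq:osc}
|D-\tau/u|\le\ell.
\end{equation}

We first compare $\tau$ with the weight of a cuff edge.

\begin{lemma}\label{lem:twist}
If $\alpha=\alpha_k$ is a cuff, then $|\tau-t_k|\le Cm_k$.
\end{lemma}

\begin{proof}
If $m_k=0$, both numbers are the weight of the leaf $\alpha_k$. Otherwise, the vertices of the lifted track are spaced by $\ell$ along $\tilde\alpha$. Suppose that the edge path of a leaf reaches $\tilde\alpha$ at a vertex $v$. One endpoint of the leaf lies behind a lift $\tilde\beta$ of a cuff which is joined to $v$ by connector edges.

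These edges cross a bounded number of seams, and the seams meeting $\tilde\alpha$ are orthogonal to it and spaced by $\ell/2$. So the common perpendicular of $\tilde\alpha$ and $\tilde\beta$ has its foot within $C\ell$ of $v$. Since $\tilde\beta$ is disjoint from its translates, its orthogonal projection to $\tilde\alpha$ has length at most $\ell$. Thus the endpoint projects to within $C\ell$ of $v$.

The same holds where the path leaves $\tilde\alpha$. Therefore $D=n\ell+O(\ell)$, where $n$ is the signed number of edges that the path traverses on $\tilde\alpha$. Since $\int_Fn\,d\mu=t_k$, which fixes our sign convention, the lemma follows.
\end{proof}

The point $z=e^s(\tanh r+\sqrt{-1}/\cosh r)$ is at signed distance $r$ from $\tilde\alpha$. The formula for the distance from a point to a semicircle gives
\begin{equation}\label{eq:dist}
\sinh d(z,g(c,D))=\frac{|\cosh r\sinh(c-s)+\sinh r\sinh(D/2)|}{\cosh(D/2)}.
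\end{equation}

\begin{lemma}\label{lem:mass}
\begin{enumerate}
\item[(a)] We have $|\zeta_\alpha(\mu)|\le C\sup_{z\in\alpha}M_\mu(z)$.
\item[(b)] If $\alpha$ is short and $z\in\mathcal C(\alpha)$ is at distance $r$ from $\alpha$, then $M_\mu(z)\le C|\zeta_\alpha(\mu)|/\cosh r$. If $r\ge3$, then $M_\mu(z)\le Cu/\cosh r$.
\item[(c)] If $\alpha$ is short, the leaves crossing the part of $g(c_0,D_0)$ in $\{|r|\le W-1\}$ have measure $|\tau-uD_0|+O(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m=0$, the only possible leaf within distance $W$ of $\tilde\alpha$ is $\tilde\alpha$ itself, and the claims are clear. Assume that $m>0$. Let $J(D,r)$ be the length of the interval of those $c$ for which $d(z,g(c,D))<1$.

By \eqref{eq:dist} we have $J(D,0)\ge(1+|D|)/C$. The average of $M_\mu$ over $\alpha$ is at least $\ell^{-1}\int_FJ(D,0)\,d\mu$, which proves (a).

For $|r|\le3$, formula \eqref{eq:dist} gives $J(D,r)\le C(1+|D|)$. In general it confines $\sinh(c-s)$ to an interval with center $-\tanh r\sinh(D/2)$ and radius $\sinh1\cosh(D/2)/\cosh r$. For $|r|\ge3$ we have $\cosh(c-s)\ge\cosh(D/2)/C$ on this interval, so $J(D,r)\le C/\cosh r$.

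Every leaf within distance $1$ of $z$ crosses $\tilde\alpha$, and each leaf of $F$ has at most $J(D,r)/\ell+1$ translates within that distance. Also $\ell\cosh r\le\ell\cosh W\le C$. Integrating over $F$ and using \eqref{eq:osc} proves (b).

By \eqref{eq:dist}, the geodesic $g(c,D)$ meets the curves $r=\pm(W-1)$ at $s=c\pm\hat D/2$, where $\sinh(\hat D/2)=\tanh(W-1)\sinh(D/2)$. Thus $|D-\hat D|\le2\log\coth(W-1)\le C\ell$. A leaf crosses the given segment when the order of the two geodesics is opposite on the two curves. This happens for $|D-D_0|/\ell+O(1)$ translates of the leaf. Now (c) follows from \eqref{eq:osc}.
\end{proof}

For $u>0$ let $\Lambda(u,\tau)$ be the image of the measure $u\,dc$ under $c\mapsto g(c,\tau/u)$. Let $\Lambda(0,\tau)$ be the geodesic $\tilde\alpha$ with weight $|\tau|$. The geodesics crossing $g(0,D)$ have $\Lambda(u,\tau)$-measure $|\tau-uD|$. It follows that $\Lambda$ is injective on $V$.

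\begin{lemma}\label{lem:limit}
Let $\kappa_n$ be simple closed geodesics with $\ell(\kappa_n)\to0$, and let $\zeta_{\kappa_n}(\mu_n)\to\zeta$. Normalize a lift of each $\kappa_n$ to be the imaginary axis $\tilde\alpha$. Then $\mu_n\to\Lambda(\zeta)$ in the weak* topology.
\end{lemma}

\begin{proof}
Let $\xi$ be continuous with compact support. The function $\xi(c,D)=\xi(g(c,D))$ is uniformly continuous on $\R^2$, and it vanishes for $|c|>|D|/2+C_\xi$. Put $h(D)=\int\xi(c,D)\,dc$, so that $\int\xi\,d\Lambda(u,\tau)=uh(\tau/u)$ for $u>0$. The function $h$ is continuous, and $h(D)/|D|\to\xi(\tilde\alpha)$ as $|D|\to\infty$. Hence $\int\xi\,d\Lambda$ is continuous on $V$.

Write $\ell=\ell(\kappa_n)$ and $(u,\tau)=\zeta_{\kappa_n}(\mu_n)$. Since $W(\kappa_n)\to\infty$, for large $n$ every leaf in the support of $\xi$ equals or crosses $\tilde\alpha$. If $u=0$, then $\int\xi\,d\mu_n=\int\xi\,d\Lambda(u,\tau)$. If $u>0$, then
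$$
\int\xi\,d\mu_n=\frac1\ell\int_F\ \ell\sum_{j\in\Z}\xi(c+j\ell,D)\,d\mu_n.
$$
By \eqref{eq:osc} and uniform continuity, the Riemann sum differs from $h(\tau/u)$ by $o(1)(1+|\tau|/u)$. So the integral differs from $uh(\tau/u)$ by $o(1)(u+|\tau|)$, which tends to $0$.
\end{proof}

\section{Intersection numbers and geometric limits}

We begin with a lemma valid on every hyperbolic surface. For a closed geodesic $\gamma$, parametrize a lift by arc length $s$. Let $\varphi_s$ be the isometry taking its unit tangent vector at $s$ to the upward unit vector at $o$.

\begin{lemma}\label{lem:smooth}
We have $i(\mu,\gamma)\le\int_\gamma M_\mu\,ds$. For each $\eps>0$ there is a continuous function $\xi_\eps:G(\H)\to[0,1]$, vanishing on the geodesics with $d(o,g)\ge1$, such that for all $\mu$ and $\gamma$
$$
\Big|i(\mu,\gamma)-\int_\gamma\Big(\int\xi_\eps\circ\varphi_s\,d\mu\Big)ds\Big|\le\eps\int_\gamma M_\mu\,ds.
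$$
\end{lemma}

\begin{proof}
A leaf crossing the lift at angle $\theta$ is within distance $1$ of the points of an interval of length $2\,\mathrm{arcsinh}(\sinh1/\sin\theta)\ge2$ on the lift. This gives the first claim. Choose $\theta_0>0$ such that this length exceeds $1/\eps$ when $\sin\theta<\theta_0$. Then the crossings with $\sin\theta<\theta_0$ have total measure at most $\eps\int_\gamma M_\mu\,ds$.

Let $\chi:[0,1]\to[0,1]$ be continuous, zero near $0$ and equal to $1$ on $[\theta_0,1]$. Put $\xi_\eps(g)=\chi(\sin\theta)\max\{0,1-|c|\}$ if $g=g(c,D)$ crosses the imaginary axis at angle $\theta$, and $\xi_\eps(g)=0$ otherwise. By Fubini's theorem, the double integral counts each crossing of $\gamma$ with weight $\chi(\sin\theta)$. The lemma follows.
\end{proof}

For the rest of this section we assume that $\inj\le R$ on $X$. Suppose that $\inj(z_n)\ge\delta>0$ and $\varphi_n(z_n)=o$. Along a subsequence, $\varphi_n\Gamma\varphi_n^{-1}$ converges geometrically to a discrete torsion-free group $\Gamma_\infty$. Compact subsets of $X_\infty=\H/\Gamma_\infty$ then embed in $X$ with distortion tending to $0$ (see \cite[Chapter I.3]{CEG}). In particular, every simple closed geodesic $\gamma$ of $X_\infty$ is a limit of simple closed geodesics $\gamma_n$ of $X$.

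The bound $\inj\le R$ passes to $X_\infty$. So no half-plane embeds in $X_\infty$, and $\Gamma_\infty$ is of the first kind. Thus $X_\infty$ has a geodesic pants decomposition, possibly consisting of one thrice-punctured sphere.

\begin{lemma}\label{lem:thick}
For each $\eps>0$ there are $L$ and $C$ such that every $\mu\in ML(X)$ satisfies
$$
\|\mu\|_{Th}\le C\Big(\sup_{\ell(\gamma)\le L}\frac{i(\mu,\gamma)}{\ell(\gamma)}+\sup_{\ell(\alpha)<\eps}|\zeta_\alpha(\mu)|\Big),
$$
where $\gamma$ and $\alpha$ are simple closed geodesics.
\end{lemma}

\begin{proof}
Let $\delta=\min\{\delta_0,\eps/2\}$. If $\inj(z)<\delta$, then Lemma \ref{lem:mass}(b) bounds $M_\mu(z)$ by a multiple of the second term. We show that a multiple of the first term bounds $M_\mu(z)$ when $\inj(z)\ge\delta$.

If this fails for all $L$ and $C$, then after rescaling there are $\mu_n$ and $z_n$ with $\inj(z_n)\ge\delta$, $M_{\mu_n}(z_n)=1$, and $i(\mu_n,\gamma)\le\ell(\gamma)/n$ whenever $\ell(\gamma)\le n$. Move $z_n$ to $o$ and pass to a geometric limit $X_\infty$. Let $K$ be the compact set of geodesics with $d(o,g)\le1$ that cross none of their $\Gamma_\infty$-translates. Any neighborhood of $K$ contains, for large $n$, all leaves of $\mu_n$ within distance $1$ of $o$. To reach a contradiction, it suffices to find for each $g\in K$ a neighborhood $U$ with $\mu_n(U)\to0$.

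The projection of $g$ to $X_\infty$ either crosses a simple closed geodesic or ends at a cusp. Indeed, if it crosses no cuff and does not end at a cusp, then it is a cuff or spirals to a cuff. It then crosses a curve dual to that cuff.

Suppose that $g$ crosses a lift of a simple closed geodesic $\gamma$. For large $n$, all geodesics in a small neighborhood $U$ cross a segment of bounded length on the corresponding lift of $\gamma_n$. So $\mu_n(U)$ is at most a fixed multiple of $i(\mu_n,\gamma_n)$, which tends to $0$.

Suppose that $g$ ends at the fixed point of a parabolic $p\in\Gamma_\infty$. Choose $z\in g$ which $p$ moves by less than $\delta_0$, and let $U=\{g':d(z,g')<1\}$. Write $p=\lim p_n$ with $p_n$ in the conjugated groups. If $p_n$ is parabolic, then $\mu_n(U)=0$ for large $n$. If $p_n$ is hyperbolic, its translation length tends to $0$. Then $z$ lies over $\mathcal C(\kappa_n)$ for a short geodesic $\kappa_n$, at a distance from $\kappa_n$ tending to infinity. Lemma \ref{lem:mass}(b) gives $\mu_n(U)\le Ci(\mu_n,\kappa_n)/\ell(\kappa_n)\to0$.
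\end{proof}

The next proposition is used in the proofs of both Theorem \ref{thm:upper} and Theorem \ref{thm:inj}.

\begin{proposition}\label{prop:criterion}
Let $\mu_n,\mu\in ML_b(X)$ have uniformly bounded norms. Then $\mu_n\to\mu$ in the uniform weak* topology if and only if the following two conditions hold.
\begin{enumerate}
\item[(A)] For each $L$, we have $i(\mu_n,\gamma)-i(\mu,\gamma)\to0$ uniformly over the simple closed geodesics with $\ell(\gamma)\le L$.
\item[(B)] If $n_j\to\infty$ and $\kappa_j$ are simple closed geodesics with $\ell(\kappa_j)\to0$, then the distance between $\zeta_{\kappa_j}(\mu_{n_j})$ and $\zeta_{\kappa_j}(\mu)$ tends to $0$.
\end{enumerate}
Condition {\rm (A)} alone implies that $\mu_\infty=\nu_\infty$ for every limit pair based at points where the injectivity radius is bounded below.
\end{proposition}

\begin{proof}
Suppose that $\mu_n\to\mu$. Lemma \ref{lem:smooth} gives
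$$
|i(\mu_n,\gamma)-i(\mu,\gamma)|\le\ell(\gamma)\big(\eps\|\mu_n\|_{Th}+\eps\|\mu\|_{Th}+\|\mu_n-\mu\|_{\xi_\eps}\big),
$$
and (A) follows. The two sequences in (B) are bounded by Lemma \ref{lem:mass}(a). If they converge to $\zeta$ and $\zeta'$ along a subsequence, then $(\Lambda(\zeta),\Lambda(\zeta'))$ is a limit pair by Lemma \ref{lem:limit}. So $\zeta=\zeta'$, which proves (B).

Now assume (A), and consider a limit pair based at points $z_n$ with $\inj(z_n)\ge\delta$. Pass to a geometric limit. Then $\mu_\infty$ and $\nu_\infty$ are bounded and $\Gamma_\infty$-invariant, so they belong to $ML(X_\infty)$. Let $\gamma=\lim\gamma_n$ be a simple closed geodesic of $X_\infty$. The double integrals in Lemma \ref{lem:smooth} pass to the limit, and the errors are uniformly small. Hence $i(\mu_n,\gamma_n)\to i(\mu_\infty,\gamma)$ and $i(\mu,\gamma_n)\to i(\nu_\infty,\gamma)$. These limits agree by (A), so $\mu_\infty=\nu_\infty$ by (D1) and (D3). On a thrice-punctured sphere both laminations are zero.

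Finally assume (B) as well. By \eqref{eq:pairs}, it remains to treat limit pairs with $\inj(z_n)\to0$. If the $z_n$ go out into cusps, both limits vanish. Otherwise, along a subsequence, $z_n\in\mathcal C(\kappa_n)$ with $\ell(\kappa_n)\to0$. Let $r_n$ be the distance from $z_n$ to $\kappa_n$, and note that $W(\kappa_n)-r_n\to\infty$. If $r_n\to\infty$, both limits vanish by Lemma \ref{lem:mass}(a) and (b). If $r_n$ stays bounded, then by Lemma \ref{lem:limit} and (B) both limits are the image of one $\Lambda(\zeta)$ under one isometry.
\end{proof}

\section{Hyperbolic surfaces with upper bounded pants decompositions}

We first record the consequences of an upper bound on the cuffs.

\begin{lemma}\label{lem:finite}
Assume that $\ell_k\le K$ for all $k$.
\begin{enumerate}
\item[(a)] The injectivity radius is at most $2+K/2$.
\item[(b)] There is $\eps_0>0$ such that every simple closed geodesic shorter than $\eps_0$ is a cuff.
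\item[(c)] For each $L$ there are finitely many continuous homogeneous functions with the following property. If $\gamma$ is a simple closed geodesic with $\ell(\gamma)\le L$, then $i(\,\cdot\,,\gamma)$ is one of these functions applied to the coordinates $(m_k,t_k)$ of some finite list of cuffs.
\item[(d)] If $\ell_k\ge\eps$, the lengths of $\beta_k$ and $\beta_k'$ are bounded in terms of $K$ and $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point within distance $2$ of a cuff has injectivity radius at most $2+K/2$. The disk of radius $2$ about any other point lies in one pair of pants and has area more than $2\pi$, so it is not embedded. This proves (a). A simple closed geodesic which is not a cuff crosses the collar of a cuff, which proves (b).

By the collar lemma, a geodesic of length at most $L$ crosses the cuffs a bounded number of times, and only crosses cuffs of length at least some $\eps(L)>0$. Glue the pairs of pants that it meets along the cuffs that it crosses. The resulting surface $S$ has interior cuff lengths in $[\eps(L),K]$ and boundary lengths in $[0,K]$. Its Fenchel--Nielsen twists relative to the model are less than a full turn.

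So $S$ belongs to one of finitely many compact families of marked hyperbolic surfaces. On such a family each curve has bounded length, and only finitely many simple closed curves ever have length at most $L$. Now (c) follows from (D2). The same argument applied to $S_k$ gives (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose first that $\sup\ell_k=\infty$. Choose a sequence of cuffs with lengths tending to infinity, no two on the same pair of pants. Let $\mu$ have coordinates $(\ell_k,0)$ at these cuffs and $0$ at all others. Then $\Phi(\mu)$ is bounded. By (D1), $\mu$ has closed leaves of weight at least $\ell_k/2$ for all chosen $k$, so it is not bounded.

From now on let $\ell_k\le K$. Write $\Phi_k(\mu)=(m_k/\ell_k,t_k)$ and $\|\Phi(\mu)\|=\sup_k|\Phi_k(\mu)|$. By Lemma \ref{lem:twist}, the distance in $V$ satisfies
\begin{equation}\label{eq:close}
\mathrm{dist}\big(\Phi_k(\mu),\zeta_{\alpha_k}(\mu)\big)\le C\ell_k\cdot\frac{m_k}{\ell_k}.
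\end{equation}
Together with Lemma \ref{lem:mass}(a), this gives $\|\Phi(\mu)\|\le C\|\mu\|_{Th}$.

For the reverse inequality we apply Lemma \ref{lem:thick} with $\eps=\eps_0$. Its second term is at most $C\|\Phi(\mu)\|$ by \eqref{eq:close}. In its first term, a cuff contributes $m_k/\ell_k$. Any other $\gamma$ has length at least $\eps_0$ and contributes at most $C\|\Phi(\mu)\|$ by Lemma \ref{lem:finite}(c). Hence the two norms are comparable, and (D1) shows that $\Phi$ is a bijection from $ML_b(X)$ onto $l^\infty(V)$.

Suppose that $\Phi(\mu_n)\to\Phi(\mu)$ in $l^\infty(V)$. Then the norms $\|\mu_n\|_{Th}$ are bounded, and the pairs $(m_k,t_k)$ converge uniformly in $k$. The functions in Lemma \ref{lem:finite}(c) are uniformly continuous on bounded sets, so (A) holds. Condition (B) follows from Lemma \ref{lem:finite}(b) and \eqref{eq:close}. By Proposition \ref{prop:criterion}, $\mu_n\to\mu$.

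Conversely, let $\mu_n\to\mu$, so that (A) and (B) hold. Suppose that $\Phi_{k_j}(\mu_{n_j})$ and $\Phi_{k_j}(\mu)$ stay a definite distance apart for some $k_j$ and $n_j\to\infty$. By (B) and \eqref{eq:close}, no subsequence of $\ell_{k_j}$ tends to $0$. By Lemma \ref{lem:finite}(d), all curves in (D3) for $\alpha_{k_j}$ then have bounded length. So (A) and (D3) show that the coordinates of $\mu_{n_j}$ and $\mu$ at $\alpha_{k_j}$ approach each other. Since $\ell_{k_j}$ is bounded below, this is a contradiction.
\end{proof}

\section{Hyperbolic surfaces with bounded injectivity radius}

In this section the pants decomposition is arbitrary. We first show that one half of Theorem \ref{thm:inj} holds on every surface.

\begin{lemma}\label{lem:easy}
For every $X$ we have $N(\mu)\le C\|\mu\|_{Th}$. If $\mu_n\to\mu$ in $ML_b(X)$, then $d_w(\mu_n,\mu)\to0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a simple closed geodesic. If it meets the neck of $\alpha$, it runs across $\mathcal C(\alpha)$. Each such passage has two arcs in the neck and length at least $2$ outside the neck. So $\gamma$ meets the necks in at most $w(\gamma)$ arcs.

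Along a geodesic crossing $\alpha$ at angle $\theta$ we have $\sinh r=\sin\theta\sinh s$. Hence $|dr/ds|\ge\tanh r\ge\tanh1$ in the neck. By Lemma \ref{lem:mass}(a) and (b), for $0<\delta\le\infty$,
\begin{equation}\label{eq:neck}
\int_\gamma\min\{\delta,M_\mu\}\,ds\le w(\gamma)\Big(\min\{\delta,\|\mu\|_{Th}\}+C\int_1^\infty\min\{\delta,C\|\mu\|_{Th}e^{-r}\}\,dr\Big).
\end{equation}
With $\delta=\infty$, this and Lemma \ref{lem:smooth} prove the first claim.

Fix $\eps>0$ and put $\delta_n=\|\mu_n-\mu\|_{\xi_\eps}$. Lemma \ref{lem:smooth} gives
$$
|i(\mu_n,\gamma)-i(\mu,\gamma)|\le\eps\int_\gamma(M_{\mu_n}+M_\mu)\,ds+\int_\gamma\min\{\delta_n,M_{\mu_n}+M_\mu\}\,ds.
$$
By \eqref{eq:neck}, the first term is at most $C\eps w(\gamma)\sup_n(\|\mu_n\|_{Th}+\|\mu\|_{Th})$. Since $\delta_n\to0$, the second term is $o(1)w(\gamma)$, uniformly in $\gamma$. This proves the second claim.
\end{proof}

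For the other half we need simple curves that measure the twisting in a thin collar.

\begin{lemma}\label{lem:dual}
Assume that $\inj\le R$. There are $\eps,C>0$ with the following property. Let $\alpha$ be a simple closed geodesic of length $\ell<\eps$, and let $D_0\in\{0,1\}$. Then there is a simple closed geodesic $\gamma$ which crosses $\alpha$ once or twice and has length at most $C$ outside the neck of $\alpha$. Moreover, each lift of $\gamma$ that crosses $\tilde\alpha$ is a geodesic $g(c,D)$ with $|D-D_0|\le C\ell$.
\end{lemma}

\begin{proof}
Choose $\eps$ so that $W=W(\alpha)>\max\{2,R\}$. Fix a side of $\tilde\alpha$ and a point $z$ on that side at distance $r_0=W+R+1$. Since $\cosh r_0>\sinh W\sinh R$, every non-trivial element of the stabilizer of $\tilde\alpha$ moves $z$ by more than $2R$. So some $b\in\Gamma$ outside the stabilizer moves $z$ by at most $2R$. The lift $b\tilde\alpha$ is within $r_0+2R$ of $z$. Distinct lifts are at least $2W$ apart, so $b\tilde\alpha$ lies on the chosen side.

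Thus on each side there is a geodesic arc of length at most $2W+4R+2$ which leaves $\alpha$ on that side and returns to $\alpha$. Let $\eta^+$ and $\eta^-$ be shortest such arcs for the two sides. They are orthogonal to $\alpha$, and their interiors miss $\alpha$. They are simple, and they are disjoint if each returns on the side from which it left. Indeed, otherwise an exchange of subarcs at a crossing would give a shorter admissible arc.

If one of the arcs returns on the opposite side, we close it up along $\alpha$. Otherwise we join the ends of $\eta^+$ to the ends of $\eta^-$ by two disjoint arcs close to $\alpha$, each of length at most $2\ell$. We obtain a simple closed curve with $q\in\{1,2\}$ essential crossings with $\alpha$. Apply $\lfloor D_0/\ell\rfloor$ Dehn twists about $\alpha$ in the direction of increasing $D$, and let $\gamma$ be the geodesic representative. Then $\ell(\gamma)\le2qW+C$. The part of $\gamma$ in the neck has length at least $2q(W-2)$, which gives the length bound.

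A lift of $\gamma$ crossing $\tilde\alpha$ also crosses a next lift of $\alpha$ on each side. These two lifts are joined to $\tilde\alpha$ by lifts of the arcs $\eta^\pm$, whose feet are at signed distance $D_0+O(\ell)$ from each other. Each of the two lifts projects to a segment of $\tilde\alpha$ of length at most $\ell$. Hence $D=D_0+O(\ell)$.
\end{proof}

The following convexity property is standard on surfaces of finite type (compare \cite[Appendix A]{Mi}).

\begin{lemma}\label{lem:convex}
For every pants train track and every simple closed geodesic $\gamma$, the function $f\mapsto i(\mu_f,\gamma)$ is convex.
\end{lemma}

\begin{proof}
Let $S$ be a finite union of pairs of pants containing $\gamma$. Cap each boundary cuff of $S$ by a twice-punctured disk with its standard track. Weights extend linearly to the new track, and $i(\mu_f,\gamma)$ is unchanged by (D2). So we may assume that the track is finite. By continuity and homogeneity it suffices to prove subadditivity for integer weights $f$ and $g$.

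Draw the multicurves $\mu_f$ and $\mu_g$ in a neighborhood of the track, transverse to the ties. A bigon between them contains no complementary region, by the index count for train tracks, so it can be removed along the ties. We may therefore assume that they are in minimal position, and then put $\gamma$ in minimal position with both. Smoothing all their crossings along the track gives the multicurve $\mu_{f+g}$. It meets $\gamma$ in $i(\mu_f,\gamma)+i(\mu_g,\gamma)$ points.
\end{proof}

Finally we recall three facts about earthquakes. An orientation preserving homeomorphism $h$ of $\partial\H$ has a unique left earthquake measure $\mu_h$. It is unchanged by post-composition with M\"obius maps, natural under pre-composition, and zero only when $h$ is M\"obius (see \cite{Th}). If $h$ has a $K$-quasiconformal extension, then $\|\mu_h\|_{Th}\le C(K)$ (see \cite{Th}, \cite{Hu}). If such maps $h_n$, with a common $K$, converge pointwise to a homeomorphism $h$, then $\mu_{h_n}\to\mu_h$ in the weak* topology (see \cite{Sa1}, \cite{MS}).

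\begin{proof}[Proof of Theorem \ref{thm:inj}]
{\it (1) implies (2).} Let $\eps$ be as in Lemma \ref{lem:dual}, let $\ell(\alpha)<\eps$, and write $\zeta_\alpha(\mu)=(u,\tau)$. Since $w(\alpha)=\ell(\alpha)$, we have $u\le N(\mu)$. Take $\gamma$ from Lemma \ref{lem:dual} with $D_0=0$. Then $w(\gamma)\le C$, and Lemma \ref{lem:mass}(c) gives
$$
|\tau|\le i(\mu,\gamma)+Ci(\mu,\alpha)\le CN(\mu).
$$
Since $w\le\ell$, Lemma \ref{lem:thick} gives $\|\mu\|_{Th}\le CN(\mu)$. The other inequality is in Lemma \ref{lem:easy}.

\smallskip
{\it (1) implies (3).} By Lemma \ref{lem:easy}, it remains to show that $d_w(\mu_n,\mu)\to0$ implies $\mu_n\to\mu$. The norms $\|\mu_n\|_{Th}$ are bounded by (2), and (A) holds because $w\le\ell$. To prove (B), we may assume that $\zeta_{\kappa_j}(\mu_{n_j})\to(u,\tau)$ and $\zeta_{\kappa_j}(\mu)\to(u',\tau')$ with $u,u'\ge0$. Testing $d_w$ on $\kappa_j$ gives $u=u'$.

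Fix $D_0\in\{0,1\}$ and let $\gamma_j$ be the geodesic given by Lemma \ref{lem:dual} for $\kappa_j$. We may assume that the number $q$ of its crossings with $\kappa_j$ is constant. Since $w(\gamma_j)\le C$, we have $i(\mu_{n_j},\gamma_j)-i(\mu,\gamma_j)\to0$.

Outside $\mathcal C(\kappa_j)$, the geodesic $\gamma_j$ consists of $q$ arcs of bounded length. The injectivity radius at their endpoints is at least $\delta_0$. Take a limit pair based at an endpoint of one such arc, along a subsequence for which the lifted arcs converge to a segment $\sigma$. By the last statement of Proposition \ref{prop:criterion}, $\mu_\infty=\nu_\infty$. By Lemma \ref{lem:mass}(b), the functions $M_{\mu_{n_j}}$ and $M_\mu$ tend to $0$ at both endpoints of the arc. So the geodesics passing near the endpoints of $\sigma$ have $\mu_\infty$-measure zero. They include the boundary of the set of geodesics that meet $\sigma$. Hence the transverse measures of the arc for $\mu_{n_j}$ and for $\mu$ have the same limit.

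Subtracting these arcs and applying Lemma \ref{lem:mass}(c), we obtain $q|\tau-uD_0|=q|\tau'-uD_0|$. Thus $|\tau|=|\tau'|$ and $|\tau-u|=|\tau'-u|$, so $(u,\tau)=(u,\tau')$ in $V$. This proves (B), and Proposition \ref{prop:criterion} applies.

\smallskip
{\it Each of (2) and (3) implies (1).} Suppose that there are $x_n\in X$ with $R_n=\inj(x_n)\to\infty$. We construct $\mu_n\in ML_b(X)$ with $N(\mu_n)\to0$ and $\liminf\|\mu_n\|_{Th}>0$. This contradicts both (2) and (3).

Fix a Beltrami coefficient $\eta$ with $\|\eta\|_\infty<1$, supported in the disk of radius $1$ about $o$, whose boundary map $h$ is not M\"obius. Copy $\eta$ onto the disk of radius $1$ about $x_n$ and extend it by zero. Let $\eta_n$ be the lift to $\H$, and let $\mu_n$ be the earthquake measure of its boundary map. Then $\mu_n$ is $\Gamma$-invariant, and the norms $\|\mu_n\|_{Th}$ are uniformly bounded.

Uniformly quasiconformal normalized solutions converge when their coefficients converge almost everywhere. Seen from a lift of $x_n$, the coefficients $\eta_n$ converge to $\eta$. So the measures $\mu_n$ converge to $\mu_h\ne0$, and $\liminf\|\mu_n\|_{Th}>0$. Seen from points whose distance to $x_n$ tends to infinity, the coefficients converge to $0$, and so do the measures. Hence for each $\eps>0$ there is $\rho$, independent of $n$, such that $M_{\mu_n}\le\eps$ outside the disk $B_n$ of radius $\rho$ about $x_n$.

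For large $n$, the disk of radius $R_n/2$ about $x_n$ contains $B_n$ and misses every $\mathcal C(\alpha)$. Then $|\zeta_\alpha(\mu_n)|\le C\eps$ for all short $\alpha$, by Lemma \ref{lem:mass}(a). As in \eqref{eq:neck}, the integral of $M_{\mu_n}$ over $\gamma\setminus B_n$ is at most $C\eps w(\gamma)$ for every simple closed geodesic $\gamma$. Each visit of $\gamma$ to $B_n$ has length at most $2\rho$. It lies on its own chord of the larger disk, and this chord has length at least $R_n-2\rho$. By Lemma \ref{lem:smooth},
$$
N(\mu_n)\le C\eps+\frac{C\rho}{R_n-2\rho}.
$$
Thus $N(\mu_n)\to0$.

\smallskip
The last statement of the theorem follows from (2) and Lemma \ref{lem:convex}.
\end{proof}

\section{A flute surface whose bounded weight systems are not convex}

Let $\Pi\subset\H$ be the ideal polygon with vertices $0,1,2,\dots$ and $\infty$. Its sides are $s_{-1}=(\infty,0)$ and $s_k=(k,k+1)$ for $k\ge0$. Let $X$ be the double of $\Pi$. This is a flute surface with cusps $0,1,2,\dots$. The reflections in the sides of $\Pi$ generate a discrete group which tiles $\H$ by copies of $\Pi$ and contains $\Gamma$ with index two. Since $\Pi$ has no free sides, $\Gamma$ is of the first kind.

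For integers $0\le p<q$, let $\gamma_{p,q}$ be the double of the common perpendicular of $s_{p-1}$ and $s_q$. It is a simple closed geodesic surrounding the cusps $p,\dots,q$. For $p\ge1$ the perpendicular extends to a lift $g_{p,q}$ of $\gamma_{p,q}$ with endpoints in $(p-1,p)$ and $(q,q+1)$. Distinct curves are disjoint when their intervals $[p,q]$ are nested or disjoint.

The curves $\alpha_k=\gamma_{0,k}$, $k\ge1$, form a pants decomposition. For $k\ge2$, let $P_k$ be the pair of pants bounded by $\alpha_{k-1}$, $\alpha_k$ and the cusp $k$. We put the base points of all cuffs on $s_{-1}$. The standard track in $P_k$ consists of the seam on $s_{-1}$ and a loop. For odd $k$ the loop starts at $\alpha_{k-1}$, follows the seam, goes once around $\alpha_k$ and returns along the seam. For even $k$ the roles of the two cuffs are exchanged. Together with the standard track inside $\alpha_1$ and any choice of tangencies, this defines a pants train track $\Theta$.

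Call $[p,q]$ {\it admissible} if $p\ge2$ is even and $q>p$ is odd. Then $\gamma_{p,q}$ is carried by $\Theta$. It uses the loops of $P_p$ and $P_q$ once, the seam of $P_k$ twice for $p<k<q$, and no cuff edge. So a locally finite family of nested or disjoint admissible intervals, with multiplicities, defines a multicurve carried by $\Theta$ with coordinates
\begin{equation}\label{eq:count}
t_k=0,\qquad m_k=2c(k),\qquad\text{where }c(k)=\#\{[p,q]:\ p\le k<q\}.
\end{equation}
By (D1), its weight system is determined linearly by the function $c$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
For $\theta\in\{0,10\}$, $s\ge0$ and $n\ge0$, consider the admissible interval $[A,B-1]$ with
$$
A=5^s(20n+\theta+4),\qquad B=5^s(20n+\theta+16).
$$
We call $s$ its scale and $\theta$ its type. For $j\ge1$ put $U_j=[50\cdot5^j,100\cdot5^j]$. Let $\mathcal F_\theta$ consist of the intervals of type $\theta$ which, for some $j$, lie in $U_j$ and have scale $s<j$.

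We first show that each $\mathcal F_\theta$ defines a bounded multicurve. Take two distinct intervals of $\mathcal F_\theta$ with data $A,B,s$ and $A',B',s'$, where $s'\ge s$. Since $5\theta\equiv\theta\pmod{20}$, for $s'>s$ both $A'$ and $B'$ belong to $5^s(20\Z+\theta)$. So for all $s'\ge s$ they are at distance at least $4\cdot5^s$ from $[A,B]$. In particular the two intervals are nested or disjoint.

The geodesic $g_{A,B-1}$ spans a Euclidean interval of length at most $13\cdot5^s$. Both endpoints of $g_{A',B'-1}$ are at distance at least $2\cdot5^s$ from that interval. Hence the hyperbolic distance between the two geodesics is at least $\log(17/13)$.

There is $\rho>0$ such that a disk of radius $\rho$ in $\H$ either lies over a cusp neighborhood or meets at most two tiles. If also $2\rho<\log(17/13)$, such a disk meets at most two lifts of curves of $\mathcal F_\theta$. So both multicurves are bounded. Let $f$ and $g$ be their weight systems, and let $c$ be the sum of their functions \eqref{eq:count}.

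Next we identify $\mu_{f+g}$. For each integer $h\ge1$, take the maximal runs $p\le k<q$ on which $c(k)\ge h$. The function $c$ increases only at even integers and decreases only at odd integers. So the resulting intervals $[p,q]$ are admissible. They are nested or disjoint, and their function \eqref{eq:count} is $c$. Thus they define the multicurve $\mu_{f+g}$.

Fix $j$, a scale $s<j$ and an integer $k\in[60\cdot5^j,90\cdot5^j]$. The number $k$ is counted by an interval of $\mathcal F_\theta$ of scale $s$ unless
$$
P-4\cdot5^s-1\le k<P+4\cdot5^s\quad\text{for some }P\in5^s(20\Z+\theta).
$$
The points $P$ for the two types are at least $10\cdot5^s$ apart, so this cannot happen for both types. Hence $c\ge j$ on $[60\cdot5^j,90\cdot5^j]$. Also $c$ vanishes just outside $U_j$.

It follows that $\mu_{f+g}$ has leaves of total weight at least $j$ with one endpoint in $[49\cdot5^j,60\cdot5^j]$ and the other in $[90\cdot5^j,101\cdot5^j]$. All of them pass within a distance independent of $j$ of the point $5^j(75+20\sqrt{-1})$. Therefore $\mu_{f+g}$ is not bounded.
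\end{proof}

\section{Arbitrary pants decompositions}

We now make no assumption on $X$ other than that $\Gamma$ is of the first kind. Then the axes of the hyperbolic elements of $\Gamma$ are dense in $G(\H)$. For geodesics $A$ and $B$ at positive distance, let $Q(A,B)$ be the open box of geodesics that separate $A$ from $B$ and share no endpoint with them.

\begin{lemma}\label{lem:tree}
Let $a,b\in\Gamma$ be hyperbolic with axes $A,B$. If $d(A,B)>0$, then $\Delta_\mu(a,b)=\mu(Q(A,B))$. Otherwise $\Delta_\mu(a,b)=0$.
\end{lemma}

\begin{proof}
Consider the $\R$-tree dual to $\mu$, in which each leaf of positive weight is replaced by a segment of that length (see \cite{MoS}). An element $a$ acts on it with translation length $i(\mu,a)$. Its axis or fixed set in the tree is the image of $A$. The distance $\delta$ between the images of $A$ and $B$ is the measure of the leaves that separate $A$ from $B$.

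If $\delta>0$, then the translation length of $ab$ is the sum of those of $a$ and $b$ plus $2\delta$ (see \cite[1.5]{CM}). If $\delta=0$, then $ab$ moves a common point of the two images by at most the sum of the translation lengths. In both cases $\Delta_\mu(a,b)=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Every geodesic of $Q(A,B)$ crosses the common perpendicular of $A$ and $B$. So $\Delta_\mu(a,b)\le(1+d(A,B))\|\mu\|_{Th}$. Conversely, the compact set of geodesics with $d(o,g)\le1$ is covered by finitely many boxes $Q(A,B)$ with $1/2<d(A,B)<1$. This remains true after a small perturbation of the geodesics $A$ and $B$. Move the cover to any $z\in\H$ by an isometry, and perturb its geodesics to axes. By Lemma \ref{lem:tree}, $M_\mu(z)$ is at most a universal multiple of the supremum in the theorem.

Suppose that $\mu_n\to\mu$ and fix $\eps$. Up to isometry, the $\eps$-nested quadruples of geodesics form a compact set. For each of them the closure of $Q(A,B)$ is a compact subset of $Q(A',B')$. So there are finitely many continuous functions $\xi$ with compact support such that every $\eps$-nested quadruple satisfies
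$$
1_{Q(A,B)}\le\xi\circ\varphi\le1_{Q(A',B')}
$$
for one of them and some isometry $\varphi$. Both inequalities of the theorem hold as soon as $\|\mu_n-\mu\|_\xi\le\eps$ for these $\xi$.

Conversely, assume the inequalities. Each pair $(A,B)$ in the above cover is the middle pair of an $\eps$-nested quadruple, for one small $\eps$ and with room for perturbation. So the first inequality shows that the norms $\|\mu_n\|_{Th}$ are bounded.

Let $(\mu_\infty,\nu_\infty)$ be a limit pair. Let $Q$ be a closed box of geodesics with non-empty interior, and let $U$ be an open neighborhood of $Q$. Choose geodesics $A',A,B,B'$ such that $Q\subset Q(A,B)$, the closure of $Q(A',B')$ lies in $U$, and the quadruple is $2\eps$-nested for all small $\eps$. Approximate them, with errors tending to $0$, by axes of the groups $\varphi_n\Gamma\varphi_n^{-1}$. The first inequality and Lemma \ref{lem:tree} give $\mu_\infty(Q)\le\nu_\infty(U)+\eps$ in the limit.

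Letting $\eps\to0$ and shrinking $U$, we get $\mu_\infty(Q)\le\nu_\infty(Q)$. The second inequality gives the reverse. Closed boxes determine a Radon measure, so $\mu_\infty=\nu_\infty$. By \eqref{eq:pairs}, $\mu_n\to\mu$.
\end{proof}

\end{document}
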